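\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\LI}{\mathrm{LI}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
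\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Zeros of all symmetric powers and Mazur's race]{Independence of the zeros of all symmetric power $L$-functions and Mazur's race over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sarnak's analysis of Mazur's race between the primes with $a_p>0$ and those with $a_p<0$ assumes linear independence for the zeros of infinitely many symmetric power $L$-functions. Over function fields such independence was known for finitely many powers at a time. We treat all powers at once, for relations with a bounded number of terms. Given $h$ and an elliptic curve $E$ with a suitable level structure over a large constant field, we show that for a positive proportion of the quadratic characters $\chi$ in a natural family, any $h$ of the zero angles of the functions $L(\Sym^mE\otimes\chi,T)$, $m\ge0$, are linearly independent. After a finite base change this applies to every nonisotrivial curve in odd characteristic, with a proportion as close to $1$ as one wishes. We deduce unconditionally that for a positive proportion of twists the smoothed Mazur race favors $a_v>0$, has a variance which diverges logarithmically, and has a density tending to $1/2$ as the smoothing is removed. The key step is to realize all the zeros as values at integer points of finitely many $\ell$-adic analytic functions of two variables.
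\end{abstract}

\maketitle

\section{Introduction and statement of the main results}
\subsection{Background}

The modern understanding of Chebyshev's bias is due to Rubinstein and Sarnak \cite{RS}. It rests on the Riemann Hypothesis and on the hypothesis, called LI, that the nonnegative ordinates of the zeros involved are linearly independent over $\Qq$. For an elliptic curve $E/\Qq$, Mazur \cite{Maz} asked how the primes with $a_p(E)>0$ compare with those with $a_p(E)<0$. Sarnak \cite{Sar} answered by expanding the sign function in the characters of $\mathrm{SU}(2)$, which brings in the zeros of $L(\Sym^mE,s)$ for every odd $m$. Assuming both hypotheses for this infinite collection, he computed the limiting distribution attached to any smooth function of the Frobenius angles. For the sign function the series giving the variance diverges, which suggests that Mazur's race is asymptotically fair.

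Over function fields the Riemann Hypothesis is a theorem, and prime number races were first studied there by Cha \cite{Cha}. Cha, Fiorilli and Jouve \cite{CFJ1} carried Sarnak's framework over to this setting. They obtained a limiting distribution for every smooth function of the angles, and they analyzed it in the case which involves $L(E,T)$ alone. In \cite{CFJ2}, building on Chavdarov \cite{Chav} and Kowalski \cite{Kow}, they proved LI for almost all quadratic twists over a large constant field, for any \emph{finite} set of odd symmetric powers. They point out \cite[\S1.2]{CFJ2} that the deepest consequences for the bias would come from treating all powers simultaneously, and that their method cannot do so. The difficulty is that each $m$ imposes a new condition, while a family contains only finitely many curves over a given constant field.

The purpose of this paper is to prove an independence statement which holds for all $m$ at once, and to apply it to Mazur's race. We show that a single congruence condition on one Frobenius element controls every symmetric power.

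In Section~\ref{sec:normal} we establish a normal form in the completed enveloping algebra of $\fsl$. It shows that the eigenvalues of a suitable matrix on all the representations $\Sym^m$ have the form
\begin{equation}\label{eq:grid}
N_\lambda\bigl(x,(m+1)^2\bigr),\qquad x=m,\ m-2,\ \dots,\ -m,
\end{equation}
for finitely many $\ell$-adic power series $N_\lambda$ which do not depend on $m$. In Section~\ref{sec:mono} we realize the zeros as such eigenvalues and prove a big monodromy theorem, which lets us vary the low order coefficients of the $N_\lambda$. In Section~\ref{sec:indep} we show that a relation among $h$ of the numbers \eqref{eq:grid} forces one of finitely many congruences, however large the $m$ involved, and that these congruences are rare. The applications to races are in Section~\ref{sec:race}.

Several tools are borrowed. The passage from an Iwasawa algebra to a completed enveloping algebra is that of Ardakov and Wadsley \cite{AW}, and Fu \cite{Fu} used it to bound multiplicities in $\Sym^m$ uniformly in $m$. Lemma~\ref{lem:birkhoff} is an $\ell$-adic counterpart of the quantum Birkhoff normal form (see \cite{CVN}). Nonarchimedean small divisors in commutative settings are treated in \cite{HY,Ter}. Big monodromy modulo $\ell$ via transvections is classical \cite{Hall}, and related families are studied topologically in \cite{EL,LLS}.

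\subsection*{Notations}
We let $q$ be a power of an odd prime $p$, and $K=\Ff_q(C)$, where $C$ is a smooth projective geometrically connected curve of genus $g_C$. The elliptic curve $E/K$ has nonconstant $j$-invariant, and $S$ is the set of geometric poles of $j$. For $n\ge1$ we write $Q=q^n$. At a place $v$ of $\Ff_Q(C)$ where a given elliptic curve has good reduction, we write $a_v=2Q^{\deg v/2}\cos\theta_v$ with $\theta_v\in[0,\pi]$. We put $U_m(\theta)=\sin((m+1)\theta)/\sin\theta$, and we fix embeddings of $\overline\Qq$ in $\mathbb C$ and in each $\overline\Qq_\ell$.

\subsection{Main results}

\begin{definition}\label{def:level}
Let $N$ be a product of $s\ge1$ distinct primes, all at least $5$ and different from $p$. We say that $E/K$ has \emph{level $N$} if $E[N]\subset E(K)$, if no pole of $j$ has order divisible by the square of a prime factor of $N$, and if $j$ has a pole of degree one.
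\end{definition}

Such a curve is semistable, with bad reduction exactly along $S$. An example over $\Ff_q(t)$, for $q\equiv1\bmod5$, is the universal curve over $X(5)$.

For $d\equiv|S|\bmod2$, let $\cF_d(n)$ be the set of quadratic characters of $\Ff_Q(C)$ ramified at $S$ and at exactly $d$ other geometric points. Put $r=2g_C-2+|S|+d$. For $\chi\in\cF_d(n)$ and $m\ge0$, the theorems of Grothendieck and Deligne give
\[
L(\Sym^mE\otimes\chi,T)=\prod_{j=1}^{r(m+1)}\bigl(1-Q^{(m+1)/2}\ee^{\ii\theta_{m,j}}T\bigr),\qquad \theta_{m,j}\in(-\pi,\pi].
\]
For odd $m$ this is $L(\Sym^mE_\chi,T)$, where $E_\chi$ is the quadratic twist. For every $m$ it is the new factor of $L(\Sym^mE,T)$ over the quadratic extension cut out by $\chi$.

\begin{definition}
We say that $\chi$ satisfies $\LI_h$ if any $h$ members of the infinite multiset
\[
\{\theta_{m,j}\colon m\ge0,\ 1\le j\le r(m+1),\ \theta_{m,j}\in[0,\pi]\},
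\]
taken together with $\pi$, are linearly independent over $\Qq$.
\end{definition}

No bound is imposed on the powers $m$ or on the coefficients of a relation. Already $\LI_2$ implies that all the zeros of all these $L$-functions are simple, that two of the functions never share an angle, and that none vanishes at the central point. We know of no earlier example in which $\LI_2$ was established.

\begin{theorem}\label{thm:main}
For every $h\ge1$ there are constants $c_h>0$ and $d_h$, depending only on $h$, with the following property. If $E/K$ has level $N$, where $N$ has $s$ prime factors, and if $d\ge\max(d_h,2g_C)$, then
\[
\liminf_{n\to\infty}\frac{\#\{\chi\in\cF_d(n)\colon\chi\text{ satisfies }\LI_h\}}{\#\cF_d(n)}\ \ge\ 1-(1-c_h)^s.
\]
\end{theorem}

\begin{corollary}\label{cor:potential}
Let $E/K$ be any elliptic curve with nonconstant $j$-invariant, and let $h\ge1$ and $\eta>0$. After replacing $K$ by a finite extension, $\LI_h$ holds for a proportion at least $1-\eta$ of $\cF_d(n)$, for every large $d$ and every $n$ large in terms of $d$.
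\end{corollary}

We turn to races. By a \emph{smooth odd function} we mean a nonzero real series $V=\sum_{m\text{ odd}}V_mU_m$ with $V_m\ll m^{-4}$. Following \cite{Sar,CFJ1}, we attach to $E_\chi$ the quantities
\[
T_V(X)=\frac{X}{Q^{X/2}}\sum_{\substack{\deg v\le X\\ v\text{ good}}}V(\theta_v),\qquad
\delta_V=\lim_{M\to\infty}\frac{\#\{X\le M\colon T_V(X)>0\}}M,
\]
the second one provided the limit exists. We also set
\[
\beta_0=\frac{Q}{Q-1}\sum_mV_m,\qquad\beta_1=\frac{\sqrt Q}{Q-1}\sum_mV_m,\qquad
\sigma_V^2=\sum_{m\text{ odd}}\sum_{j}\frac{V_m^2}{|1-Q^{-1/2}\ee^{\ii\theta_{m,j}}|^2}.
\]

\begin{theorem}\label{thm:race}
Let $\chi\in\cF_d(n)$, where $E/K$ has level $N$.
\begin{enumerate}
\item[(i)] If $\chi$ satisfies $\LI_4$, then for every smooth odd $V$ the limiting distribution of $T_V$ has no atoms, so that $\delta_V$ exists. Its mean is $(\beta_0+\beta_1)/2$ and its variance is $\sigma_V^2+(\beta_0-\beta_1)^2/4$.
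\item[(ii)] For every $\eta>0$ there is an $h\ge4$, depending only on $\eta$, such that if $\chi$ satisfies $\LI_h$ and $d\ge h$, then for all smooth odd $V$ simultaneously
\[
\Bigl|\delta_V-\tfrac12G(\beta_0/\sigma_V)-\tfrac12G(\beta_1/\sigma_V)\Bigr|\le\eta.
\]
Here $G$ is the standard Gaussian distribution function.
\end{enumerate}
\end{theorem}

Because the curve does not depend on $V$, we can fix it and let $V$ approach the sign of $a_v$. Choose an odd $C^\infty$ function $\psi$ on $\mathbb R$ with $\psi(t)=1$ for $t\ge1$. For $0<\epsilon<1$ put $V^\epsilon(\theta)=\psi((\pi/2-\theta)/\epsilon)$. Thus $V^\epsilon(\theta_v)$ is the sign of $a_v$ unless $|\theta_v-\pi/2|<\epsilon$.

\begin{theorem}\label{thm:mazur}
Let $E/K$ have level $N$.
\begin{enumerate}
\item[(i)] Suppose that $\chi$ satisfies $\LI_4$. As $\epsilon\to0$, the mean of the limiting distribution of $T_{V^\epsilon}$ tends to $\sqrt Q/(\pi(\sqrt Q-1))$, and its variance is asymptotic to
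\[
\frac{8\kappa}{\pi^2}\log\frac1\epsilon,\qquad\text{for some }\kappa=\kappa(\chi)\text{ with }\ \frac r{(1+Q^{-1/2})^2}\le\kappa\le\frac r{(1-Q^{-1/2})^2}.
\]
Under the hypotheses of Theorem~\ref{thm:race}(ii) one has $\limsup_{\epsilon\to0}|\delta_{V^\epsilon}-\frac12|\le\eta$.
\item[(ii)] Let $d$ be large. For a proportion of $\chi\in\cF_d(n)$ which stays bounded away from $0$ as $n\to\infty$, one has, for all small enough $\epsilon$,
\[
0<\delta_{V^\epsilon}-\frac12\ll\Bigl(\log\log\frac1\epsilon\Bigr)^{-1/3}.
\]
\end{enumerate}
\end{theorem}

For the curves in (ii), the picture suggested by Sarnak's letter therefore holds with no hypothesis. Every sufficiently fine smoothing of Mazur's race is biased towards $a_v>0$, and the bias dissipates because the variance diverges.

\begin{remark}
Let us say what is not proved. We do not obtain LI itself, that is, $\LI_h$ for all $h$ and one $\chi$. The $\ell$-adic logarithms of the numbers \eqref{eq:grid} lie in a finite extension of $\Qq_\ell$, so our method cannot exclude arbitrarily long relations. We let $X\to\infty$ before $\epsilon\to0$, and we make no claim about the unsmoothed sign function. The level structure is essential to the proof. Finally, as in \cite{CFJ1,CFJ2}, the constant field is large in terms of $d$.
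\end{remark}

\section{A normal form in the completed enveloping algebra}\label{sec:normal}

In this section $\ell\ge5$ is a prime and $O$ is the ring of integers of a finite unramified extension of $\Qq_\ell$.

\subsection{Recollection on enveloping algebras}

Let $\cU$ be the enveloping algebra of $\fsl(O)$, let $\cU_i$ be its part of degree at most $i$, and let $\widehat\cU$ be its $\ell$-adic completion. The algebra $\widehat\cU$ acts on each $\Sym^m=\Sym^m(O^2)$. Congruences modulo powers of $\ell$ are always taken in $\widehat\cU$. We write $\overline\cU$ for the enveloping algebra of $\fsl(\Ff_\ell)$.

A \emph{standard basis} $(e,H,f)$ is a $\GL_2(O)$-conjugate of the usual basis of $\fsl(O)$. An element $u$ has \emph{weight $w$} if $[H,u]=2wu$, and $\cU_i$ is the direct sum of its parts of weight $|w|\le i$. Its part of weight zero has the basis $H^a\Omega^c$, $a+2c\le i$, where
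\[
\Omega=H^2+2ef+2fe+1
\]
is central and acts on $\Sym^m$ by $(m+1)^2$. We identify the weight zero part of $\widehat\cU$ with the ring $O\langle x,y\rangle$ of restricted power series, through $x=H$ and $y=\Omega$. The projection onto it is denoted $u\mapsto u^0$. It commutes with left and right multiplication by elements of weight zero.

To control degrees we use, for $n\geq1$, the closed $O$-modules
\[
\cA_n=\Bigl\{\sum_{i\ge n}\ell^iu_i\colon u_i\in\cU_{2i^2}\Bigr\}.
\]
Let $\Gamma=\exp(\ell\,\fsl(\Zz_\ell))$ be the kernel of $\SL_2(\Zz_\ell)\to\SL_2(\Ff_\ell)$. By the Campbell--Hausdorff formula, taking the exponential in $\widehat\cU$ defines a homomorphism $\Gamma\to\widehat\cU^\times$, compatible with the actions on $\Sym^m$. We let $R$ be the closure of the $\Zz_\ell$-span of its image.

For $i\ge2$, the valuation $n$ of $\ell^{i-1}/i!$ is at least $3(i-1)/4$, so that $n\ge1$ and $i\le2n^2$. Hence every element of $R\otimes O$ has the form
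\begin{equation}\label{eq:shape}
c+\ell(A+B),\qquad c\in O,\quad A\in\fsl(O),\quad B\in\cA_1.
\end{equation}
In particular the image $R_j$ of $R$ modulo $\ell^j$ is a finite local ring, and $R_1=\Ff_\ell$.

\subsection{The normal form}

\begin{lemma}\label{lem:birkhoff}
Let $\xi\in O^\times$ and $B\in\cA_1$. There exist $u\in1+\ell\,\widehat\cU$ and $Z\in\cA_1$ of weight zero such that
\[
u(\xi H+B)u^{-1}=\xi H+Z.
\]
If $B'=B+\ell^kP$ also lies in $\cA_1$, and $(u',Z')$ is such a pair for $B'$, then $Z'\equiv Z+\ell^kP^0\bmod\ell^{k+1}$.
\end{lemma}

\begin{proof}
Suppose that we have reached a conjugate $\varphi=\xi H+Z+B$, with $Z\in\cA_1$ of weight zero and $B\in\cA_n$. Write $B\in\ell^n\sum_wB_w+\cA_{n+1}$, where $B_w\in\cU_{2n^2}$ has weight $w$. After moving $\ell^nB_0$ into $Z$ we may assume that $B_0=0$. For $0<|w|\le2n^2$ we have $v_\ell(w)\le\lfloor\log_5(2n^2)\rfloor\le n/2$. Therefore
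\[
M:=\sum_{w\ne0}\frac{\ell^n}{2\xi w}B_w\ \in\ \ell^{\lceil n/2\rceil}\cU_{2n^2}.
\]
We make three observations.

First, $(i+n/2)^2\ge i^2+n^2$ for $i\ge n$, so that $M\cA_n$ and $\cA_nM$ are contained in $\cA_{n+1}$. Second, $[M,\xi H]=-\ell^n\sum_wB_w$. Third, write $Z=\sum_{i\ge1}\ell^iZ_i$ with $Z_i\in\cU_{2i^2}$ of weight zero. Then
\[
[B_w,Z_i]=B_w\bigl(Z_i(H,\Omega)-Z_i(H+2w,\Omega)\bigr)\in w\,\cU_{2n^2+2i^2}.
\]
The small divisor $w$ cancels, and $[M,Z]\in\cA_{n+1}$.

It follows that $[M,\varphi]\in-B+\cA_{n+1}$, and so
\[
(1+M)\varphi(1+M)^{-1}=\varphi+[M,\varphi](1+M)^{-1}\in\xi H+Z+\cA_{n+1}.
\]
We iterate. The successive $Z$ converge in $\cA_1$, and the product of the factors $1+M$ converges in $1+\ell\,\widehat\cU$. This proves the first assertion.

For the second one, put $v=u'u^{-1}$. Then $(\xi H+Z')v=v(\xi H+Z)+\ell^ku'Pu^{-1}$. Taking parts of weight zero gives $(Z'-Z)v^0=\ell^k(u'Pu^{-1})^0$, and $u\equiv u'\equiv v^0\equiv1\bmod\ell$.
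\end{proof}

\subsection{Eigenvalues on symmetric powers}

A matrix $\Phi\in\GL_r(R)$ acts on $(\Sym^m)^r$ for every $m$. Fix $t\in\GL_r(\Ff_\ell)$ with distinct eigenvalues. For an eigenvalue $\lambda$ and $Y\in M_r(\Ff_\ell)\otimes\overline\cU$, let $Y_\lambda$ be the diagonal entry of $Y$ at $\lambda$ in an eigenbasis of $t$. Let $O_\lambda$ be the unramified extension of $\Zz_\ell$ of degree $2[\Ff_\ell(\lambda):\Ff_\ell]$. We use the $\ell$-adic logarithm, which vanishes on roots of unity.

\begin{proposition}\label{prop:spectrum}
To each lift $\Phi\in\GL_r(R)$ of $t$ and each $\lambda$ one can attach $A_\lambda(\Phi)\in\fsl(\Ff_\ell(\lambda))$ such that:
\begin{enumerate}
\item[(i)] If $\Phi'\equiv\Phi(1+\ell Y)\bmod\ell^2$ with $Y\in M_r(\Ff_\ell)\otimes\fsl(\Ff_\ell)$, then $A_\lambda(\Phi')=A_\lambda(\Phi)+\lambda Y_\lambda$.
\end{enumerate}
Call $\Phi$ \emph{nondegenerate} if no $A_\lambda(\Phi)$ is nilpotent. In that case there are series $N_\lambda(\Phi)\in O_\lambda\langle x,y\rangle$, congruent to $\lambda$ modulo $\ell$, such that:
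\begin{enumerate}
\item[(ii)] For each $m\ge0$, the eigenvalues of $\Phi$ on $(\Sym^m)^r$ are the numbers \eqref{eq:grid}, and they are pairwise distinct.
\item[(iii)] Let $k\ge2$. Modulo $\ell^{k+1}$, the series $\log N_\lambda(\Phi)$ is a polynomial of degree at most $4k^3$. If $\Phi'\equiv\Phi(1+\ell^kY)\bmod\ell^{k+1}$, then
\[
\log N_\lambda(\Phi')\equiv\log N_\lambda(\Phi)+\ell^k(Y_\lambda)^0\mod\ell^{k+1}.
\]
The weight is taken in a standard basis which depends only on $\lambda$ and $\Phi\bmod\ell^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $O$ have residue field $\Ff_\ell(\lambda)$. Conjugating by an element of $\GL_r(O)$ which depends only on $t$ and $\lambda$, we write $\Phi$ in blocks $\Phi_{ij}$ of sizes $1$ and $r-1$. Modulo $\ell$ we arrange that $\Phi_{11}\equiv\lambda$, that $\Phi_{12}$ and $\Phi_{21}$ vanish, and that $\Phi_{22}-\lambda$ is invertible. By successive approximation there is a unique column $z\equiv0\bmod\ell$, with entries in $R\otimes O$, such that
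\[
\Phi_{21}+\Phi_{22}z=z(\Phi_{11}+\Phi_{12}z).
\]
Put $\Phi_\lambda=\Phi_{11}+\Phi_{12}z$, so that $\Phi\binom1z=\binom1z\Phi_\lambda$. The columns obtained for the various $\lambda$ reduce to an eigenbasis of $t$. Hence, after extending scalars, $\Phi$ is conjugate to $\mathrm{diag}(\Phi_\lambda)$.

If $\Phi'\equiv\Phi(1+\ell^kY)\bmod\ell^{k+1}$ with $k\ge1$, then $z'\equiv z\bmod\ell^k$. As $\Phi_{12}$ and $z$ vanish modulo $\ell$, we get
\begin{equation}\label{eq:perturb}
\Phi'_\lambda\equiv\Phi_\lambda+\ell^k\lambda Y_\lambda\mod\ell^{k+1}.
\end{equation}
Write $\Phi_\lambda$ as in \eqref{eq:shape} and let $A_\lambda(\Phi)$ be the reduction of $A$. Then (i) follows from \eqref{eq:perturb}.

Suppose that $A_\lambda(\Phi)$ is not nilpotent. Over $O_\lambda$ it is the reduction of $\xi H$, for some unit $\xi$ and some standard basis. Thus $\Phi_\lambda=c+\ell(\xi H+B)$ with $B\in\cA_1$, and we can choose $c$, $\xi$ and the basis in terms of $\Phi\bmod\ell^2$ alone. By Lemma~\ref{lem:birkhoff}, $\Phi_\lambda$ is conjugate to an element of weight zero,
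\[
N_\lambda(\Phi)=c+\ell\bigl(\xi x+Z(x,y)\bigr),\qquad Z\in\cA_1.
\]
This gives the list of eigenvalues in (ii). They are distinct because the $\lambda$ are distinct and because $N_\lambda(x,y)-N_\lambda(x',y)$ is $\ell(x-x')$ times a unit.

Finally write $N_\lambda$ as a root of unity times $1+\ell P$. Modulo $\ell^k$ the series $P$ has degree at most $2k^2$, and the terms $(\ell P)^i/i$ with $i>2k$ vanish modulo $\ell^{k+1}$. This gives the bound on the degree. The congruence in (iii) follows from \eqref{eq:perturb} and the second part of Lemma~\ref{lem:birkhoff}.
\end{proof}

\section{Monodromy of the family of twists}\label{sec:mono}

From now on $E/K$ has level $N$. In this section $d\ge\max(6,2g_C)$, and $\ell$ is a prime factor of $N$.

\subsection{One matrix for all symmetric powers}

\begin{proposition}\label{prop:family}
There is a smooth geometrically connected variety $\mathcal B/\Ff_q$, and for each $\ell\mid N$ a continuous representation $\varrho_\ell\colon\pi_1(\mathcal B)\to\GL_r(R)$, with the following properties.
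\begin{enumerate}
\item[(i)] Each $z\in\mathcal B(\Ff_Q)$ gives a character $\chi_z\in\cF_d(n)$. The set $\cF_d(n)$ is the disjoint union of the pairs formed by $\chi_z$ and its twist by the constant quadratic character.
\item[(ii)] Modulo $\ell$, the representation $\varrho_\ell$ preserves a symplectic form on $\cV=\Ff_\ell^r$.
\item[(iii)] The eigenvalues of $\varrho_\ell(\Frob_z)$ on $(\Sym^m)^r$ are the numbers $\pm\ee^{\ii\theta_{m,j}}$ attached to $\chi_z$. The sign does not depend on $j$, and it is $+$ for odd $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal B$ parametrize the pairs $(D,\mathcal L)$, where $D$ is a reduced effective divisor of degree $d$ on $C\setminus S$ and $\mathcal L$ is a class of line bundles with $\mathcal L^2\simeq\mathcal O(S+D)$. Since $d\ge2g_C$, this is an open subset of a projective bundle over a component of $\mathrm{Pic}(C)$. We rigidify $\mathcal L$ at a rational point of $S$, using a fixed local parameter there. This gives a universal double cover branched along $S+D$, and so a rank one sheaf $\chi$ on the universal curve $\varpi\colon(C\times\mathcal B)\setminus(S\cup D)\to\mathcal B$. The pair $(D,\mathcal L)$ determines a double cover up to the constant twist, which proves (i).

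The Weil pairing shows that $q\equiv1\bmod\ell$. Let $\sqrt q$ be the square root in $1+\ell\Zz_\ell$. Twisting $H^1(E_{\overline K},\Zz_\ell)$ by $\sqrt q^{\,-\deg}$ gives a representation $\rho\colon\pi_1(C\setminus S)\to\Gamma$. Left multiplication through $\rho$ makes $R_j$ a lisse sheaf of right $R_j$-modules, which is tamely ramified.

The sheaves $R^i\varpi_!(\chi\otimes R_j)$ are lisse \cite{Lau}. The complex $R\varpi_!(\chi\otimes R_j)$ has finite Tor-dimension, and its formation commutes with derived tensor product by left $R_j$-modules \cite[Rapport, \S4]{SGA45}. Its tensor product with $\Ff_\ell$ is concentrated in degree one, with stalks
\[
\cV=H^1_c\bigl(C_{\overline\Ff_q}\setminus(S\cup D),\chi\otimes\Ff_\ell\bigr)
\]
of dimension $r$. By Nakayama's lemma, $\cH=\varprojlim R^1\varpi_!(\chi\otimes R_j)$ has stalks free of rank $r$ over $R$, and $\cH\otimes_R\Sym^m=R^1\varpi_!(\chi\otimes\Sym^m\rho)$. We let $\varrho_\ell$ be the monodromy of $\cH$, twisted by $\sqrt q^{\,-\deg}$.

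At each point of $S\cup D$ a generator of inertia acts as minus a unipotent element. So $H^1_c=H^1$, and the Euler factors at these points are trivial. Poincar\'e duality gives (ii), because $\sqrt q\equiv1\bmod\ell$. The trace formula gives (iii), the sign coming from the choice of $\sqrt q$.
\end{proof}

\subsection{Big monodromy}

We have $\End(\cV)=\fsp\oplus\fa$, where $\fsp$ consists of the skew-adjoint endomorphisms and $\fa$ of the self-adjoint ones. Let $\fa_0\subset\fa$ be the hyperplane of elements of trace zero. Put $\fp_i=\fsp$ for even $i$ and $\fp_i=\fa_0$ for odd $i$. Given $k\ge2$ and a subgroup $\mathcal G\subset\GL_r(R_{k+1})$, we define for $1\le j\le k$ the $\Ff_\ell$-vector space
\[
\fn_j=\{Y\in\End(\cV)\otimes\overline\cU\colon\text{some element of $\mathcal G$ is congruent to }1+\ell^jY\bmod\ell^{j+1}\}.
\]

\begin{proposition}\label{prop:big}
Let $k\ge2$. The image of the geometric fundamental group of $\mathcal B$ under $\prod_{\ell\mid N}(\varrho_\ell\bmod\ell^{k+1})$ contains a product $\prod_\ell\mathcal G_\ell$, where each $\mathcal G=\mathcal G_\ell$ satisfies the following.
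\begin{enumerate}
\item[(i)] $\mathcal G$ surjects onto $\Sp(\cV)$.
\item[(ii)] $\fn_1$ contains $\fsp\otimes1$ and $\fa\otimes\fsl(\Ff_\ell)$.
\item[(iii)] Let $a\in\overline\cU$ be a monomial of degree $i\le k$ and let $\mathsf y\in\fp_i$. Then $\fn_k$ meets $\mathsf y\otimes a+\End(\cV)\otimes\overline\cU_{i-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first pass to characteristic zero. Ordering the points of $D$ can only decrease the monodromy group. We are then working on a torsor under $\mathrm{Pic}^0(C)[2]$ over the ordered configuration space of $C\setminus S$. Lift $(C,S)$ to the Witt vectors of $\overline\Ff_q$. The covers of $C\setminus S$ which trivialize the sheaves $R_{k+1}$ are Galois of degree prime to $p$. They lift, and so does the whole construction. The configuration space is the complement of a relative normal crossings divisor in a smooth proper scheme, namely the fiber of $\overline{\mathcal M}_{g_C,|S|+d}\to\overline{\mathcal M}_{g_C,|S|}$ at $(C,S)$. By \cite[XIII, \S2]{SGA1}, a finite \'etale cover of it has the same geometric monodromy on the special and generic fibers. We may thus assume that $C$ is a Riemann surface.

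Let $\Delta\subset C$ be a disc containing at most one point of $S$. Rotating it through a full turn, about that point if there is one, gives a loop in the configuration space. This loop induces the Dehn twist about $\partial\Delta$. Its square lifts to the torsor, and passing to its fourth power removes the signs by which it acts on $\chi$ inside and outside $\Delta$. Let $\gamma_\Delta$ be the monodromy of this fourth power. We use two kinds of discs.

\emph{Discs with two marked points.} Let $\Delta$ be a thin neighborhood of an embedded arc which joins a point of $D$ to another point of $S\cup D$ and avoids the remaining ones. The arc has a class $v$ in Borel--Moore homology, which we identify with $\cV$, and $\partial\Delta$ has class $\pm2v$. By the Picard--Lefschetz formula, $\gamma_\Delta$ acts on $\cV$ by $w\mapsto w+c\langle w,v\rangle v$ with $c\ne0$. If both ends lie in $D$, the sheaf $\chi\otimes R_{k+1}$ is constant near $\partial\Delta$. The same formula then gives $\gamma_\Delta=1+\mathsf n$ with $\mathsf n^2=0$ over $R_{k+1}$. Hence
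\begin{equation}\label{eq:transv}
\gamma_\Delta^\ell=1+\ell\,\mathsf n.
\end{equation}

\emph{Discs with three marked points.} Let $\Delta$ contain a point $z\in S$ and two points of $D$. Let $u=\exp(\ell A_z)$ be the local monodromy of $\rho$ at $z$. The monodromy along $\partial\Delta$ is $-u$, and $1+u$ is a unit, so $\partial\Delta$ has no cohomology. The stalk of $\cH$ is therefore the direct sum of the compactly supported cohomology groups of the inside and of the outside. Modulo $\ell$ this sum is orthogonal, and the inside gives a nondegenerate plane. Let $\mathsf p\in\fa$ be the orthogonal projector onto that plane.

The element $\gamma_\Delta$ is the identity on the outer summand. On a slightly smaller disc it is induced by the identity map, and it acts on the coefficients by $u^{\pm4}$. The inner summand is obtained by extension of scalars from a free module of rank two over the commutative ring $\Zz_\ell[u]\subset R_{k+1}$. In a basis of this module $\gamma_\Delta$ is the scalar matrix $u^{\pm4}$. Thus
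\begin{equation}\label{eq:boundary}
\gamma_\Delta\equiv1\pm4\ell\,\mathsf p\otimes A_z\mod\ell^2.
\end{equation}

For each $\ell$, all these elements are unipotent modulo $\ell$, so their $\ell$-components have $\ell$-power order. Suitable powers isolate each component. The group they generate is therefore a product $\prod_\ell\mathcal G_\ell$.

We prove (i). Let $x_1,x_2,x_3\in D$. Choose $2g_C+1$ arcs from $x_1$ to $x_2$ and one arc from $x_1$ to each other point of $S\cup D$, with disjoint interiors, such that the complement is an open disc. Their classes span $\cV$. The arc to $x_3$ meets each of the others only at $x_1$, so it has nonzero intersection number with each of them. A nonzero subspace stable under the corresponding transvections contains one of these classes, and hence all of them. Now for odd $\ell$ an irreducible subgroup of $\Sp_r(\Ff_\ell)$ generated by transvections is the whole group (\cite{ZS}; see also \cite[Th.~3.1]{Hall}). This gives (i), and shows that each $\fn_j$ is stable under $\Sp(\cV)$.

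We prove (ii). The $\Sp(\cV)$-module $\fsp$ is irreducible, so \eqref{eq:transv} gives $\fsp\otimes1\subset\fn_1$. The conjugates of $\mathsf p$ span $\fa\simeq\Lambda^2\cV$, so \eqref{eq:boundary} gives $\fa\otimes A_z\subset\fn_1$ for every $z\in S$. By the theory of the Tate curve, and because $\ell^2$ does not divide the order of the pole, $A_z$ reduces to a nonzero nilpotent matrix. The level structure defines a nonconstant map $C\to X(\ell)$, which reaches every cusp. So every line of $\Ff_\ell^2$ is the kernel of some $A_z$, and the $A_z$ span $\fsl(\Ff_\ell)$.

We prove (iii). We have $[\fsp,\fsp]=\fsp$, and we claim that
\begin{equation}\label{eq:brackets}
[\fsp,\fa]=\fa_0,\qquad[\fa_0,\fa]=\fsp.
\end{equation}
The orthogonal of $[\fsp,\fa]$ in $\fa$ for the trace form is the centralizer of $\fsp$, which consists of the scalars. This gives the first equality. The second holds because $\fsp$ is irreducible and $\fa$ is not commutative for $r\ge4$.

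Commutators in $\mathcal G$ show that $[\fn_j,\fn_1]\subset\fn_{j+1}$ for $j<k$. If $a'$ has degree $i-1$ and $A\in\fsl(\Ff_\ell)$, then $[\mathsf y'\otimes a',\mathsf y''\otimes A]$ equals $[\mathsf y',\mathsf y'']\otimes a'A$ up to terms of degree less than $i$. Starting from (ii) and using \eqref{eq:brackets}, we obtain (iii) with $j$ in place of $k$ by induction on $j\le k$.
\end{proof}

\section{Independence of the zeros}\label{sec:indep}

Throughout this section we fix $h$ and put $b=2^hh$, $k=2b$ and $g=r/2$.

\subsection{Relations and congruences}

Let $t\in\Sp(\cV)$ have distinct eigenvalues. These form $g$ pairs $\{\lambda,\lambda^{-1}\}$ with $\lambda\ne\pm1$, which are permuted by $\lambda\mapsto\lambda^\ell$. The \emph{period} of a pair is the length of its orbit, and $n_\tau$ denotes the number of pairs of period at most $\tau$. We choose one eigenvalue in each pair and call it \emph{positive}.

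A lift $\Phi\in\GL_r(R)$ of $t$ is \emph{reciprocal} if its spectrum on each $(\Sym^m)^r$ is stable under inversion. For such a lift, consider the abelian group generated by symbols $[m,\alpha]$, where $\alpha$ is an eigenvalue on $(\Sym^m)^r$, subject to $[m,\alpha^{-1}]=-[m,\alpha]$. It is free on the symbols for which $\alpha$ reduces to a positive eigenvalue of $t$. A \emph{relation} is a nonzero element in the kernel of $[m,\alpha]\mapsto\log\alpha$, and its \emph{length} is the number of basis elements it involves.

An element of $\GL_r(R_{k+1})$ above $t$ is \emph{good} if each of its reciprocal lifts has simple spectrum on every $(\Sym^m)^r$ and has no relation of length at most $h$. This property is invariant under conjugation.

\begin{proposition}\label{prop:good}
There is a constant $C_h$ with the following property. Let $\mathcal G$ be as in Proposition~\ref{prop:big}, and consider a coset $\Phi_0\mathcal G$ in $\GL_r(R_{k+1})$ lying above $\Sp(\cV)$. Let $t\in\Sp(\cV)$ have distinct eigenvalues, all of period at least $\tau_0$. Among the elements of the coset above $t$, the proportion which are not good is at most
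\[
\sum_{\tau\ge\tau_0}(n_{4b\tau})^b\,\ell^{\,C_h-\tau/b}.
\]
\end{proposition}

\begin{proof}
We begin with a remark on the algebra $\Ff_\ell[t]$, on which adjunction acts by $t\mapsto t^{-1}$. An orbit of pairs of period $\tau$ corresponds to a factor $\Ff_{\ell^\tau}\times\Ff_{\ell^\tau}$ or $\Ff_{\ell^{2\tau}}$. The self-adjoint part of this factor is the field $\Ff_{\ell^\tau}$, whose $\tau$ embeddings correspond to the pairs in the orbit. The skew-adjoint part is a line over this field, generated by a unit of the factor.

\emph{Step 1: nondegeneracy.} Let $\lambda$ have period $\tau$. By the remark and Propositions \ref{prop:spectrum}(i) and \ref{prop:big}(ii), the distribution of $A_\lambda/\lambda$ is invariant under translation by $\fsl(\Ff_{\ell^\tau})$. On each coset the determinant is a nonzero polynomial of degree two. So $A_\lambda$ is nilpotent with probability at most $2\ell^{-\tau}$, and the degenerate elements have proportion at most $\sum_{\tau\ge\tau_0}4n_\tau\ell^{-\tau}$.

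We now fix a nondegenerate class modulo $\ell^k$. The elements of the coset in this class are $\Phi_1(1+\ell^kY)$ with $Y\in\fn_k$. Their lifts have simple spectra by Proposition~\ref{prop:spectrum}(ii). Suppose that one of them has a reciprocal lift $\Phi$ with a relation $\nu$ of length at most $h$.

\emph{Step 2: reduction to comparable periods.} The Frobenius automorphism $\sigma$ of the maximal unramified extension of $\Qq_\ell$ acts on the symbols and preserves relations. Let $\tau$ and $\tau'$ be the least and greatest periods occurring in $\nu$. If $\tau'>4b\tau$, we replace $\nu$ by $(\sigma^{4\tau}-1)\nu$.

This removes the part of period $\tau$, because the degree of the corresponding rings $O_\lambda$ divides $4\tau$. It does not remove the part of period $\tau'$. Indeed, a nonzero element of period $\tau'$ fixed by $\sigma^{4\tau}$ has length at least $\tau'/(4\tau)>b$. Each step at most doubles the length and decreases the number of distinct periods. There are therefore fewer than $h$ steps, and the length never exceeds $b$. We end with a relation of length at most $b$ whose periods lie in an interval $[\tau,4b\tau]$ with $\tau\ge\tau_0$.

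\emph{Step 3: a finite list of congruences.} By Proposition~\ref{prop:spectrum}(ii), this relation reads
\begin{equation}\label{eq:relation}
\sum_\lambda\mu_\lambda\bigl(\log N_\lambda(\Phi)\bigr)=0.
\end{equation}
Here $\lambda$ runs over at most $b$ positive eigenvalues, and each $\mu_\lambda$ is a nonzero integer combination of evaluations at no more than $b$ distinct points $(x,(m+1)^2)$ of $\Zz^2$. Dividing all the $\mu_\lambda$ by the same power of $\ell$, we may assume that they map $\Zz_\ell[x,y]$ to $\Zz_\ell$ and that one of them takes a unit value.

That functional takes a unit value on a monomial of degree less than $b$. To see this, let $I$ be the image of $\Zz_\ell[x,y]$ in the ring of functions on its support. Then $I/\ell I$ has dimension at most $b$. The images in $I/\ell I$ of the polynomials of degree at most $0,1,2,\dots$ increase strictly until they fill it. So the monomials of degree less than $b$ span $I/\ell I$.

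By Proposition~\ref{prop:spectrum}(iii), the reduction of \eqref{eq:relation} modulo $\ell^{k+1}$ involves only the values of the $\mu_\lambda$ modulo $\ell^{k+1}$ on the monomials of degree at most $4k^3$. For given $\tau$, the number of congruences which can arise is therefore at most
\begin{equation}\label{eq:count}
(n_{4b\tau})^b\,\ell^{\,b(k+1)(4k^3+1)^2}.
\end{equation}
The powers $m$ and the coefficients of $\nu$ no longer appear in this count.

\emph{Step 4: each congruence is rare.} Fix one of these congruences. By Proposition~\ref{prop:spectrum}(iii), the $Y\in\fn_k$ for which it holds lie in one fiber of the $\Ff_\ell$-linear map
\[
\Lambda\colon\fn_k\to\overline\Ff_\ell,\qquad Y\mapsto\sum_\lambda\mu_\lambda\bigl((Y_\lambda)^0\bigr)\bmod\ell.
\]
We show that $\Lambda$ has rank at least $\tau/b-1$.

Consider the functionals $u\mapsto\mu_\lambda(u^0)\bmod\ell$, each defined with the standard basis attached to $\lambda$. By Step 3, one of them is nonzero on an element $H^a\Omega^c$ of degree at most $2b=k$. Let $i\le k$ be the least integer such that one of them is nonzero on $\overline\cU_i$. Choose a monomial $a\in\overline\cU$ of degree $i$ such that the numbers $\kappa_\lambda=\mu_\lambda(a^0)\bmod\ell$ are not all zero, say $\kappa_{\lambda_0}\ne0$. By Proposition~\ref{prop:big}(iii) and the minimality of $i$, the image of $\Lambda$ contains $\sum_\lambda\kappa_\lambda\mathsf y_\lambda$ for every $\mathsf y\in\fp_i$.

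Let $\tau_1\ge\tau$ be the period of $\lambda_0$. Take $\mathsf y$ in the factor of $\Ff_\ell[t]$ attached to its orbit, skew-adjoint if $i$ is even and self-adjoint if $i$ is odd. By our initial remark such $\mathsf y$ are parametrized by $z\in\Ff_{\ell^{\tau_1}}$, and
\[
\sum_\lambda\kappa_\lambda\mathsf y_\lambda=\sum_{j\bmod\tau_1}\kappa'_jz^{\ell^j},
\]
where at least one and at most $b$ of the $\kappa_j'$ are nonzero. The indices of these coefficients leave a cyclic gap of length at least $\tau_1/b$. After replacing $z$ by one of its conjugates, the right side is thus a nonzero polynomial of degree at most $\ell^{\tau_1-\tau_1/b}$. So this linear map has rank at least $\tau_1/b$. Imposing trace zero lowers the rank by at most one, which proves our claim.

Each congruence therefore holds with probability at most $\ell^{1-\tau/b}$. We multiply by \eqref{eq:count}, sum over $\tau$, and add the contribution of Step 1.
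\end{proof}

\subsection{Counting good twists: proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:density}
There are $c_h>0$ and $g_h$, depending only on $h$, such that for $g\ge g_h$ a proportion at least $c_h$ of any coset as in Proposition~\ref{prop:good} consists of good elements.
\end{lemma}

\begin{proof}
The reduction of a random element of the coset is uniform in $\Sp(\cV)$. We use the Weyl integration formula for this finite group. The mean of a class function supported on elements with distinct eigenvalues can be computed by choosing a uniform signed permutation $w$ of $g$ letters, and then a uniform element $t$ of the maximal torus of type $w$. A cycle of length $\tau$ contributes to this torus a cyclic group of order $\ell^\tau\pm1$, whose element $\zeta$ gives the eigenvalues $\zeta^{\pm\ell^i}$, $0\le i<\tau$. When the eigenvalues are distinct, the periods are the cycle lengths. We thus also write $n_\tau$ for the number of letters in cycles of length at most $\tau$.

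Two given eigenvalues, the longer of whose cycles has length $\tau$, coincide with probability at most $2\ell^{-\tau/2}$. This is clear if the cycles differ. Within one cycle, a coincidence gives an equation $\zeta^{\ell^i\pm1}=1$ with $0\le i\le\tau/2$ and a nonzero exponent, which has at most $\ell^{\tau/2}+1$ solutions. By Proposition~\ref{prop:good}, for any $\tau_0$ the proportion of good elements is at least
\begin{equation}\label{eq:lower}
\mathbb P[n_{\tau_0-1}=0]-\sum_{\tau\ge\tau_0}\mathbb E\Bigl[8n_\tau^2\,\ell^{-\tau/2}+(n_{4b\tau})^b\,\ell^{\,C_h-\tau/b}\Bigr].
\end{equation}

We have $\mathbb E[n_\tau^j]\le(j\tau)^j$. Indeed, count the $j$-tuples of letters in cycles of length at most $\tau$, one letter at a time. Each new letter either lies in one of the cycles already met, or lies in a short cycle of the uniform permutation of the remaining letters. There are at most $(j-1)\tau$ choices of the first kind, and on average at most $\tau$ of the second.

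For $\tau_0\ge2bC_h$ the sum in \eqref{eq:lower} is therefore $O_h(\tau_0^{b}5^{-\tau_0/(2b)})$, uniformly in $\ell$ and $g$. On the other hand, by Goncharov's theorem (see \cite[\S1.1]{ABT}), as $g\to\infty$ the first term tends to $\exp(-\sum_{i<\tau_0}1/i)\ge1/(\ee\tau_0)$. We fix $\tau_0$ large in terms of $h$ and take $c_h=1/(4\tau_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z\in\mathcal B(\Ff_Q)$. The matrix $\varrho_\ell(\Frob_z)$ is reciprocal, by Proposition~\ref{prop:family}(iii) and complex conjugation. Suppose that it is good modulo $\ell^{k+1}$ for one prime $\ell\mid N$. Then distinct members of the multiset of angles in $[0,\pi]$ give distinct basis symbols, up to sign. A linear relation between $h$ of these angles and $\pi$ would make a nontrivial product of powers of the corresponding eigenvalues a root of unity. This would be a relation of length at most $h$. So $\chi_z$ satisfies $\LI_h$. Its constant twist does too, since that twist replaces each angle $\theta\in[0,\pi]$ by $\pi-\theta$.

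By the Chebotarev density theorem \cite[\S9.7]{KS}, as $n\to\infty$ the Frobenius classes in the finite group $\prod_\ell\GL_r(R_{k+1})$ become equidistributed in the appropriate coset of the geometric monodromy group. That coset is a union of cosets of $\prod_\ell\mathcal G_\ell$. On each of them the $s$ components are independent, and by Lemma~\ref{lem:density} each is good with probability at least $c_h$. The lemma applies once $d$ is large in terms of $h$, because $2g\ge d-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:potential}]
Choose $s$ with $(1-c_h)^s<\eta$. Let $N$ be a product of $s$ distinct primes, all at least $5$, different from $p$, and prime to the orders of the poles of $j$. At these poles the extension $K(E[N])/K$ has ramification index $N$ or $2N$. After a further constant field extension, $E$ therefore has level $N$, and Theorem~\ref{thm:main} applies.
\end{proof}

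\section{Limiting distributions and Mazur's race}\label{sec:race}

\subsection{Smooth odd functions: proof of Theorem~\ref{thm:race}}

Let $\mathcal Z_m$ be the multiset of the numbers $\ee^{\ii\theta_{m,j}}$, and let $V$ be smooth and odd. The explicit formula \cite[Prop.~2.7]{CFJ1}, applied to $E_\chi$, states that as $X\to\infty$,
\[
T_V(X)=\beta_{X\bmod2}+\sum_{m\text{ odd}}\sum_{\alpha\in\mathcal Z_m}c_\alpha\alpha^X+o(1),\qquad c_\alpha=\frac{-V_m}{1-Q^{-1/2}\alpha^{-1}}.
\]
Let $W$ be the group generated by $-1$ and these $\alpha$, and let $\widehat W$ be its compact dual. By Weyl's criterion the characters $w\mapsto w^X$ are equidistributed in $\widehat W$. So the limiting distribution of $T_V$ is the law, under Haar measure, of the continuous function $\beta+F$. Here $\beta(\omega)$ is $\beta_0$ or $\beta_1$ according as $\omega(-1)$ is $1$ or $-1$, and
\[
F(\omega)=\sum_{m\text{ odd}}\sum_{\alpha\in\mathcal Z_m}c_\alpha\,\omega(\alpha).
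\]
On each connected component of $\widehat W$, the function $\beta$ is constant. There $F$ is a Fourier series whose frequencies are the classes of the $\alpha$ in $W/W_{\rm tors}$, with coefficients of modulus $|c_\alpha|$. Under $\LI_2$ these frequencies are distinct and nonzero. Hence $F$ has mean $0$ and variance $\sigma_V^2$ on each component.

We need the following case of Nazarov's uniform version of a theorem of Zygmund.

\begin{theorem}[Nazarov {\cite[Ch.~3]{Naz}}]\label{thm:nazarov}
There is an absolute constant $c$ with the following property. Let $\Sigma\subset\Zz$ be such that each nonzero integer has at most two representations as a difference of elements of $\Sigma$. Then for every trigonometric polynomial $f$ with spectrum in $\Sigma$ and every $I\subset\mathbb R/\Zz$ of positive measure,
\[
\int_0^1|f|^2\le\exp\bigl(c\,|I|^{-3}\bigr)\int_I|f|^2.
\]
\end{theorem}

\begin{corollary}\label{cor:smallball}
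Assume $\LI_4$. For every smooth odd $V$, every $a\in\mathbb R$ and every $0<\eta<1/4$,
\[
\mathbb P\bigl[|F-a|<\eta\,\sigma_V\bigr]\ll(\log1/\eta)^{-1/3},
\]
with an absolute implied constant.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:nazarov}, if $f\neq0$ is as in that statement, then the set where $|f|<2\eta\|f\|_2$ has measure $\ll(\log1/\eta)^{-1/3}$.

We work on one component of $\widehat W$. By $\LI_4$, the frequencies of $F$ together with $0$ represent each nonzero element of $W/W_{\rm tors}$ at most twice as a difference. A long enough partial sum of $F-a$ is a trigonometric polynomial on some torus $(\mathbb R/\Zz)^j$, of norm at least $\sigma_V/2$. Restrict it to the circle $t\mapsto(t,Mt,\dots,M^{j-1}t)$. For large $M$ the restriction has the same norm and satisfies the hypothesis of Theorem~\ref{thm:nazarov}. As $M\to\infty$ its law tends to that of the partial sum. Upper bounds for the measure of an open interval pass to weak limits. The estimate thus holds for the partial sums, and then for $F-a$.
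\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:race}]
The mean and the variance in (i) follow from the discussion above. By Corollary~\ref{cor:smallball} the law of $F$ has no atoms, and neither has that of $\beta+F$. Hence $\delta_V=\mathbb P[\beta+F>0]$.

Now assume $\LI_h$. A product of at most $h$ of the $\alpha$ is a root of unity only if its factors cancel in conjugate pairs. So on each component, the moments of $F/\sigma_V$ of order at most $h$ equal those of
\[
\sum_{\Im\alpha>0}\frac{2|c_\alpha|}{\sigma_V}\cos(2\pi t_\alpha),
\]
where the $t_\alpha$ are independent and uniform on $\mathbb R/\Zz$. This sum has variance $1$. For fixed $m$ the $r(m+1)$ numbers $|c_\alpha|$ are comparable, so every coefficient of the sum is $O(r^{-1/2})$, with an absolute constant.

Take any sequence of curves, characters, functions $V$ and components along which $h$ and $d$ tend to infinity. By the above, all the moments of $F/\sigma_V$ tend to those of the standard Gaussian. Its distribution function therefore tends uniformly to $G$. Since $\beta$ takes each of its values $\beta_0,\beta_1$ on half of $\widehat W$, this proves (ii).
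\end{proof}

\subsection{Removing the smoothing: proof of Theorem~\ref{thm:mazur}}

\begin{proof}[Proof of Theorem~\ref{thm:mazur}(i)]
Let $\Psi(u)=\frac12\int\psi'(t)\cos(ut)\,\mathrm dt$. This is a Schwartz function with $\Psi(0)=1$. An integration by parts gives, for odd $m$,
\[
V^\epsilon_m=\frac1\pi\int_0^\pi V^\epsilon(\theta)\bigl(\cos m\theta-\cos(m+2)\theta\bigr)\,\mathrm d\theta
=\frac2\pi(-1)^{\frac{m-1}2}\Bigl(\frac{\Psi(m\epsilon)}m+\frac{\Psi((m+2)\epsilon)}{m+2}\Bigr),
\]
while the even coefficients vanish. Consequently
\begin{equation}\label{eq:coeffs}
\sum_mV^\epsilon_m=\frac2\pi\Psi(\epsilon),\qquad\sum_m(m+1)(V^\epsilon_m)^2=\frac8{\pi^2}\log\frac1\epsilon+O(1).
\end{equation}
The first equality gives the limit of the mean.

For the variance, expand the Poisson kernel:
\[
\frac1{m+1}\sum_{\alpha\in\mathcal Z_m}\frac1{|1-Q^{-1/2}\alpha|^2}=\frac Q{Q-1}\sum_{j\in\Zz}Q^{-|j|/2}\cdot\frac1{m+1}\sum_{\alpha\in\mathcal Z_m}\alpha^j.
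\]
For $j\ge1$, the Euler product gives
\[
\sum_{\alpha\in\mathcal Z_m}\alpha^{\pm j}=-Q^{-j/2}\sum_{\substack{\deg v\mid j\\ v\text{ good}}}\deg v\cdot U_m\Bigl(\frac{j\theta_v}{\deg v}\Bigr).
\]
As $m\to\infty$ through odd values, $U_m(\theta)/(m+1)$ tends to $0$ if $\theta\notin\pi\Zz$, and it is constant otherwise. By dominated convergence the left side of the Poisson expansion has a limit $\kappa$, which clearly lies in the stated range. With \eqref{eq:coeffs} this gives $\sigma_{V^\epsilon}^2\sim8\kappa\pi^{-2}\log(1/\epsilon)$. Since $\beta_0$ and $\beta_1$ stay bounded, the remaining assertions follow from Theorem~\ref{thm:race}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mazur}(ii)]
Fix $\ell\mid N$ and take $h=4$. Consider the elements $t\in\Sp(\cV)$ having as an eigenvalue a generator $\lambda$ of $\Ff_{\ell^g}^\times$. They exist, for instance in the Levi subgroup $\GL_g(\Ff_\ell)$. Their eigenvalues $\lambda^{\pm\ell^i}$ are distinct and have period $g$. By Proposition~\ref{prop:good}, for large $g$ at least half of the elements above such a $t$, in any coset of $\mathcal G_\ell$, are good. By the Chebotarev density theorem, a proportion of $z\in\mathcal B(\Ff_Q)$ bounded away from $0$ have a good Frobenius element of this type. Let $\chi=\chi_z$ be one of these characters. It satisfies $\LI_4$.

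For odd $m$, every $\alpha\in\mathcal Z_m$ reduces to one of the $\lambda^{\pm\ell^i}$, and hence to a nonsquare in $\Ff_{\ell^g}$. Composing reduction with the quadratic character of this field gives $\omega_0\in\widehat W$ with $\omega_0(\alpha)=-1$ for all these $\alpha$. Then $F(\omega\omega_0)=-F(\omega)$, so the law of $F$ is symmetric.

For $V=V^\epsilon$ with $\epsilon$ small, \eqref{eq:coeffs} gives $0<\beta_1<\beta_0\ll1$. As the law of $F$ has no atoms,
\[
\delta_{V^\epsilon}-\frac12=\mathbb P[-\beta<F<0].
\]
On the identity component of $\widehat W$ the function $F$ is continuous, nonconstant and of mean zero. By connectedness it takes a value in $(-\beta_1,0)$. It therefore does so on a nonempty open subset of $\widehat W$, and the probability is positive. On the other hand, Corollary~\ref{cor:smallball} and part (i) show that it is at most
\[
\mathbb P[|F|<\beta_0]\ll(\log\sigma_{V^\epsilon})^{-1/3}\ll\Bigl(\log\log\frac1\epsilon\Bigr)^{-1/3}.\qedhere
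\]
\end{proof}

\end{document}
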